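\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{demo}[1]{\trivlist\item[\hskip\labelsep{\it #1.}]}{\hfill\qedsymbol\endtrivlist}

\newcommand\Int{\mathbb{Z}}
\newcommand\Comp{\mathbb{C}}
\newcommand\GL{\mathbf{GL}}
\newcommand\Orth{\mathbf{O}}
\newcommand\Spin{\mathbf{Spin}}
\newcommand\LR{\operatorname{LR}}
\newcommand\twedge{{\textstyle\bigwedge}}
\newcommand\one{\mathbf{1}}
\newcommand\ep{\varepsilon}

\title{Half-Hives and Containments between Restrictions\\ from General Linear Groups to Orthogonal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

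\begin{document}

\maketitle

\begin{abstract}
We prove an analogue of the Lam--Postnikov--Pylyavskyy inequality for the restriction from $\GL_N$ to $\Orth_N$, in every rank. Moving a highest weight towards its dual enlarges the restriction, subject to a parity condition which cannot be removed, but which disappears after tensoring with the spinor module. The main tool is a branching rule in terms of mirror-symmetric hives, on which duality acts by an octahedron recurrence with rounding.
\end{abstract}

\section{Introduction}

The restriction of an irreducible representation $V_\lambda$ of $\GL_N=\GL_N(\Comp)$ to the orthogonal group $\Orth_N$ has been studied since Littlewood \cite{Li}, who decomposed it when $\lambda$ is a partition of length at most $N/2$. Positive rules for all highest weights were found much later, by Jang--Kwon \cite{JK}, Watanabe \cite{W} and Frohmader \cite{Fr}. The purpose of this paper is to compare the restrictions for different $\lambda$.

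We write $X\subset Y$ if the module $X$ is isomorphic to a submodule of $Y$. For tensor products there is the following comparison theorem. It was conjectured by Lam--Postnikov--Pylyavskyy (see \cite{DP}), who proved important special cases in \cite{LPP}, and it was recently established by Speyer.

\begin{theorem}
\label{thm:Speyer}
(\cite[Main Theorem]{Sp})
Let $\alpha,\beta,\alpha',\beta'$ be dominant weights of $\GL_n$ with $\alpha+\beta=\alpha'+\beta'$, and put $d=\alpha-\beta$, $d'=\alpha'-\beta'$. If $|d'_i-d'_j|\le|d_i-d_j|$ for all $i,j$, then $V_\alpha\otimes V_\beta\subset V_{\alpha'}\otimes V_{\beta'}$.
\end{theorem}

A version for tensor products in other types was proposed in \cite{CFS}. Recent extensions of Theorem~\ref{thm:Speyer} treat skew Schur functions and Newell--Littlewood numbers \cite{LN}, four functions inequalities \cite{Liu}, and products of symplectic characters \cite{DF}.

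Theorem~\ref{thm:Speyer} is a statement about the symmetric pair $(\GL_n\times\GL_n,\GL_n)$: the restriction grows when the highest weight $(\alpha,\beta)$ moves towards its image $(\beta,\alpha)$ under the involution. For the pair $(\GL_N,\Orth_N)$ the involution sends $\lambda$ to $\lambda^*=(-\lambda_N,\dots,-\lambda_1)$. We put
$$
\delta(\lambda)=\lambda-\lambda^*,\qquad\text{so that}\quad \delta_i(\lambda)=\lambda_i+\lambda_{N+1-i}.
$$
We say that a dominant weight $\nu$ is a \emph{contraction} of $\lambda$ if
\begin{equation}
\label{eq:contraction}
\nu+\nu^*=\lambda+\lambda^*
\quad\text{and}\quad
|\delta_i(\nu)-\delta_j(\nu)|\le|\delta_i(\lambda)-\delta_j(\lambda)|\quad\text{for all $i,j$.}
\end{equation}
The first condition says that $\lambda$ and $\nu$ agree on a maximal torus of $\Orth_N$. So this problem is transverse to Kostant's theorem \cite{Ko} that multiplicities grow when a spherical weight is added to $\lambda$.

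The direct analogue of Theorem~\ref{thm:Speyer} is false. For instance, $(1,0,-1)$ is a contraction of $(2,0,0)$, but $V_{(2,0,0)}$ has an $\Orth_3$-invariant vector and $V_{(1,0,-1)}$ has none. The obstruction is explained by a formula of Okada \cite[Theorem~5.4]{O}, which he used to enumerate generalized oscillating tableaux. With $V=\Comp^N$, it reads
\begin{equation}
\label{eq:Okada}
\big[V_\lambda|_{\Orth_N}:\twedge^m(V)\big]
=\begin{cases}1&\text{if $\lambda$ has exactly $m$ odd entries,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Our main result says that this is essentially the only obstruction. Let $\Delta$ be the spinor module of $\Spin_N$, of dimension $2^{\lfloor N/2\rfloor}$.

\begin{theorem}
\label{thm:main}
Let $N\ge2$, let $\lambda$ be a dominant weight of $\GL_N$, and let $\nu$ be a contraction of $\lambda$.
\begin{enumerate}
\item[(1)]
Suppose that the inequality in (\ref{eq:contraction}) is strict whenever $\delta_i(\lambda)$ and $\delta_j(\lambda)$ are distinct odd integers. Then $V_\lambda\subset V_\nu$ as $\Orth_N$-modules if and only if
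\begin{equation}
\label{eq:parity}
\nu_i\equiv\lambda_i\pmod 2\quad\text{for every $i$ such that $\delta_i(\lambda)$ is even.}
\end{equation}
\item[(2)]
Without any further assumption, $V_\lambda\otimes\Delta\subset V_\nu\otimes\Delta$ as $\Spin_N$-modules.
\item[(3)]
We have $V_\lambda\subset V_{\lambda\vee\lambda^*}$ as $\Orth_N$-modules, where $\vee$ is the entrywise maximum.
\end{enumerate}
\end{theorem}

The strictness assumption in (1) cannot be dropped (Remark~\ref{rem:strict}). Part (2) contains Theorem~\ref{thm:Speyer} as its top degree part (Remark~\ref{rem:Speyer}). Part (1) settles the analogue of Okounkov's log-concavity inequality for $(\GL_N,\Orth_N)$, and our results determine all maximal restrictions with given $\lambda+\lambda^*$ (Corollary~\ref{cor:max}). A containment of $\Orth_N$-modules also holds for every subgroup of $\Orth_N$. Thus (1) and (3) give inequalities for restrictions from $\GL_N$ to the symmetric group, and for Schur functors of any orthogonal representation.

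The proof runs as follows. We count the hives of Knutson--Tao \cite{KT} that are symmetric about an axis and satisfy certain congruences along it. We call them half-hives. The octahedron recurrence of Henriques--Kamnitzer \cite{HK} does not preserve the congruences, but we show that it does after rounding on the axis. This gives a bijection between the half-hives for $\lambda$ and those for $\lambda^*$. Applying this bijection in size $N+2$, we find that the number of half-hives cannot distinguish tensoring with $S^r(V)$ from tensoring with $S^r(V)^*$. This forces it to be the branching multiplicity. Finally we stop the recurrence halfway, freeze alternate rows, and apply the Ahlswede--Daykin inequality to the others.

The idea of the last step is Speyer's \cite{Sp}: the halfway objects are symmetric versions of his skeps. The congruences, the rounded recurrence and the passage to size $N+2$ are new here, to our knowledge. A different hive model, for the restriction to the symplectic group, is given in \cite{KuT}.

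Section~2 collects facts on representations and proves an inequality for lattice points. Section~3 introduces half-hives and the rounded recurrence, and Section~4 proves the branching rule. Section~5 derives Theorem~\ref{thm:main} and its consequences.

\section{Preliminaries}

Throughout, $N\ge2$ and $n=\lfloor N/2\rfloor$. We treat two cases together, distinguished by a modulus $q$. The value $q=2$ corresponds to $\Orth_N$-modules, and $q=1$ to their tensor products with $\Delta$. General references for this section are \cite{FH} and \cite{M}.

\subsection{Representation theory of $\GL_N$}

A dominant weight is a weakly decreasing $\lambda\in\Int^N$, and $|\lambda|$ is the sum of its entries. The dual of $V_\lambda$ is $V_{\lambda^*}$. In the representation ring $R(\GL_N)$ we denote by $H_r$ and $E_r$ the classes of $S^r(V)$ and $\twedge^r(V)$. The Pieri rule gives
\begin{equation}
\label{eq:Pieri}
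V_\lambda\, H_r^*=\sum_\eta V_\eta
\qquad(\lambda_1\ge\eta_1\ge\lambda_2\ge\dots\ge\lambda_N\ge\eta_N,\quad|\lambda|-|\eta|=r).
\end{equation}
We write $\LR^\lambda_{\kappa,\mu}$ for the Littlewood--Richardson coefficients and use the Littlewood--Richardson rule in the following form.

\begin{prop}
\label{prop:LR}
Let $\eta$ be a dominant weight of $\GL_n$ and $\mu$ a partition of length $\le n$. Then $V_\eta\otimes V_\mu\cong\bigoplus_TV_{\eta+\operatorname{wt}(T)}$, where $T$ runs over the semistandard tableaux of shape $\mu$ with entries $\le n$ such that, for $1\le k<n$ and all $j$,
$$
\eta_k-\eta_{k+1}+\#\{\text{$k$'s in rows $<j$}\}-\#\{\text{$(k+1)$'s in rows $\le j$}\}\ge0 .
$$
\end{prop}

Let $\mathcal J$ be the ideal of $R(\GL_N)$ generated by the elements $H_r-H_r^*$.

\begin{lemma}
\label{lem:span}
The ring $R(\GL_N)$ is spanned by $\mathcal J$ and the elements $V_\lambda\det^k$, where $k\in\Int$ and $\lambda$ is a partition of length $\le n$.
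\end{lemma}

\begin{demo}{Proof}
The span $\mathcal M$ of these is stable under multiplication by $\det^{\pm1}$. So it suffices to show that $E_\rho=E_{\rho_1}E_{\rho_2}\cdots$ lies in $\mathcal M$ for every partition $\rho$ with $\rho_1\le N$. We use induction on $|\rho|$, and for fixed $|\rho|$ downward induction in the dominance order.

The relations $\sum_i(-1)^iE_iH_{r-i}=0$ for $r\geq1$ give $E_r\equiv E_r^*=E_{N-r}\det^{-1}$ modulo $\mathcal J$. If $\rho_1>n$, then $N-\rho_1<\rho_1$, and this congruence lowers $|\rho|$. If $\rho_1\le n$, then the conjugate partition $\rho'$ has length $\le n$. By the dual Jacobi--Trudi formula, $E_\rho-V_{\rho'}$ is then a combination of $E_\tau$ with $\tau$ strictly dominating $\rho$.
\end{demo}

\subsection{Representation theory of $\Orth_N$ and $\Spin_N$}

The irreducible $\Orth_N$-modules are $V_{[\mu]}\otimes\det^\sigma$, where $\mu$ is a partition of length $\le n$ and $\sigma\in\Int/2\Int$. The only isomorphisms among them are $V_{[\mu]}\otimes\det\cong V_{[\mu]}$ for $N$ even and $\mu_n>0$.

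Let $\Delta_\mu$ be the irreducible $\Spin_N$-module of highest weight $\mu+(\frac12,\dots,\frac12)$. If $N$ is even, we add to it the irreducible module whose highest weight has the opposite last entry. Then $\Delta=\Delta_\emptyset$. Since the spin representations are minuscule,
\begin{equation}
\label{eq:spin}
V_{[\mu]}\otimes\Delta\cong\bigoplus_\xi\Delta_\xi\qquad(\text{$\mu/\xi$ a vertical strip}).
\end{equation}

A \emph{type} is an irreducible $\Orth_N$-module if $q=2$, and one of the modules $\Delta_\mu$ if $q=1$. For a $\GL_N$-module $X$ and a type $W$, let $m_q(X,W)$ be the multiplicity of $W$ in $X|_{\Orth_N}$ if $q=2$, and in $X\otimes\Delta$ if $q=1$. This is a linear function of $X\in R(\GL_N)$. It vanishes on $\mathcal J$, because $V\cong V^*$ as $\Orth_N$-modules. Also
\begin{equation}
\label{eq:twist}
m_q(X\det,\,W\otimes\det)=m_q(X,W),
\end{equation}
where $W\otimes\det$ means $W$ if $q=1$.

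\begin{prop}
\label{prop:Littlewood}
(Littlewood)
Let $\lambda$ be a partition of length $\le n$. If $W=V_{[\mu]}$ for $q=2$, or $W=\Delta_\mu$ for $q=1$, then
$$
m_q(V_\lambda,W)=\sum_\kappa\LR^\lambda_{\kappa,\mu},
$$
where $\kappa$ runs over the partitions whose parts are divisible by $q$. No other type occurs.
\end{prop}

For $q=2$ this is the restriction theorem of \cite{Li}; see also \cite{HTW}. The case $q=1$ follows from it and (\ref{eq:spin}), since every partition arises in exactly one way by adding a vertical strip to a partition with even parts.

\subsection{An inequality for lattice points}

We call a map $\varphi:\Int\to\Int$ \emph{$q$-admissible} if
$$
\varphi(x+1)-\varphi(x)\in\{0,1\}\quad\text{for all $x$,}\qquad\text{and}\qquad\varphi(q\Int)\subset q\Int .
$$
Such a map has constant slope $0$ or $1$ on each interval $[qk,q(k+1)]$. We apply it to vectors entrywise. We write $\vee$ and $\wedge$ for the entrywise maximum and minimum, and $\one=(1,\dots,1)$.

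For $q=1$ the next lemma is due to Speyer \cite[Theorem~5.1]{Sp}; the formulation by means of $\varphi$ follows \cite{Liu}. We need to allow congruences.

\begin{lemma}
\label{lem:AD}
Let $\Omega_0\subset\Omega$ be finite sets. Let $U\subset\Int^\Omega$ be defined by inequalities of the form $u_v-u_w\le k$ and congruences of the form $u_v\equiv k\pmod q$. Suppose that $f(a)=\#\{u\in U:u|_{\Omega_0}=a\}$ is finite for all $a$. If $\varphi$ is $q$-admissible, then
$$
f(a)\,f(b)\le f\big(b+\varphi(a-b)\big)\,f\big(a-\varphi(a-b)\big).
$$
\end{lemma}

\begin{demo}{Proof}
The set $U$ is closed under $\vee$, $\wedge$ and translation by $\pm q\one$. The Ahlswede--Daykin inequality \cite{AD} gives $\#A\cdot\#A'\le\#(A\vee A')\cdot\#(A\wedge A')$ for finite sets $A,A'\subset\Int^\Omega$, where $A\vee A'=\{u\vee u':u\in A,\,u'\in A'\}$ and similarly for $\wedge$. Hence
\begin{equation}
\label{eq:super}
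f(a+q\one)=f(a),\qquad f(a)f(b)\le f(a\vee b)f(a\wedge b)\qquad\text{for all $a,b$.}
\end{equation}

We may assume that there are $u,u'\in U$ restricting to $a,b$. Replace $u$ by $u+qk\one$ with $k$ large, and $\varphi(x)$ by $\varphi(x-qk)-\varphi(-qk)$. This changes none of the four numbers in the statement. So we may assume that $\varphi(0)=0$ and that all entries of $u-u'$ lie in an interval $[0,qr]$.

For $T\subset T_0=\{0,\dots,r-1\}$ put
$$
\varphi_T(x)=\sum_{k\in T}\min\{\max\{x-qk,0\},q\}.
$$
This map is $q$-admissible, and $u'+\varphi_T(u-u')\in U$. Indeed, each difference of two of its entries lies between the corresponding differences for $u$ and $u'$. Moreover $\varphi_T(u_v-u'_v)\in q\Int$ whenever $v$ carries a congruence. Therefore $G(T)=\log f(b+\varphi_T(a-b))$ is finite.

Let $k<l$ lie outside $T$. Put $p=b+\varphi_T(a-b)$ and $d^k=\varphi_{\{k\}}(a-b)$. An entry of $d^k$ equals $q$ wherever that of $d^l$ is positive. So the meet and join of $p+q\one$ and $p+d^k+d^l$ are $p+d^k$ and $p+d^l+q\one$. By (\ref{eq:super}),
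$$
G(T)+G(T\cup\{k,l\})\le G(T\cup\{k\})+G(T\cup\{l\}).
$$
Thus $G$ is submodular, and $G(\emptyset)+G(T_0)\le G(T)+G(T_0\setminus T)$. On $[0,qr]$ we have $\varphi=\varphi_T$ for some $T$, and then $x-\varphi(x)=\varphi_{T_0\setminus T}(x)$. This gives the claim.
\end{demo}

\section{Half-hives and the rounded octahedron recurrence}

In this section we define half-hives and prove that their number is invariant under $\lambda\mapsto\lambda^*$.

\subsection{Patterns and half-hives}

A \emph{row of level $m$} is a function $h:\{0,\dots,m\}\to\Int$ with $h(j)=h(m-j)$. Its \emph{slopes} and its \emph{center} are
$$
x_j(h)=h(j)-h(j-1)\quad(1\le j\le m),\qquad c(h)=h(\lfloor m/2\rfloor).
$$
Note that $x_{m+1-j}(h)=-x_j(h)$. The \emph{shape} of $h$ is $(x_1(h),\dots,x_{\lfloor m/2\rfloor}(h))$. We call $h$ \emph{flat} if $m$ is even, $m\ge2$ and $x_{m/2}(h)=0$. For rows $g,h$ of levels $m,m+1$ we write $g\prec h$ if
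$$
x_j(h)\ge x_j(g)\ge x_{j+1}(h)\qquad(1\le j\le m).
$$

\begin{definition}
\label{def:pattern}
A \emph{pattern} of size $N$ is a sequence of rows $h_0\prec h_1\prec\dots\prec h_N$, with $h_m$ of level $m$, such that
\begin{enumerate}
\item[(P1)] $c(h_m)\equiv0\pmod q$ for every even $m$;
\item[(P2)] $c(h_{m-1})\equiv c(h_{m+1})\pmod q$ whenever $m<N$ and $h_m$ is flat.
\end{enumerate}
The shapes of its rows are partitions. Let $\mu$ be the shape of $h_N$. The \emph{type} of the pattern is $\Delta_\mu$ if $q=1$. If $q=2$, it is $V_{[\mu]}\otimes\det^\sigma$, where $\sigma=c(h_m)$ for the largest odd $m\le N$.
\end{definition}

For rows $f,g,h$ of levels $m-1,m,m+1$ we put
$$
R_j(f,g,h)=g(j-1)+g(j)-f(j-1)-h(j)\qquad(1\le j\le m).
$$
Then $R_{m+1-j}=R_j$. We say that $(f,g,h)$ satisfies the \emph{rhombus inequalities} if all $R_j$ are nonnegative. For a dominant weight $\lambda$ we write $L_a=\lambda_1+\dots+\lambda_a$.

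\begin{definition}
A \emph{half-hive} of weight $\lambda$ is a pattern such that $h_m(0)=L_m$ for all $m$ and every triple $(h_{m-1},h_m,h_{m+1})$ satisfies the rhombus inequalities. We denote by $B_q(\lambda,W)$ the number of half-hives of weight $\lambda$ and type $W$.
\end{definition}

If we write $h_m(j)$ at the point $(m-j,j)$ of the plane, we get a hive symmetric about the diagonal. Conditions (P1) and (P2) are empty for $q=1$.

We now define a local move on patterns. Given rows $f,g,h$ of levels $m-1,m,m+1$, define a row $g'$ of level $m$ by
\begin{equation}
\label{eq:oct}
g(j)+g'(j)=\max\{f(j-1)+h(j+1),\ f(j)+h(j)\}+\ep(j)\qquad(0\le j\le m).
\end{equation}
Here $\ep(j)=1$ if $q=2$, $m=2j$ and $c(f)+c(h)$ is odd, and $\ep(j)=0$ otherwise. In this and later formulas, undefined terms in a maximum or minimum are omitted. Without $\ep$, this is the octahedron recurrence, which acts on slopes as a Bender--Knuth involution.

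\begin{lemma}
\label{lem:toggle}
Let $f,g,h$ be consecutive rows of a pattern.
\begin{enumerate}
\item[(1)] If $f$ or $h$ is flat, then $c(g')\equiv c(g)\pmod q$.
\item[(2)] Replacing $g$ by $g'$ gives a pattern of the same type.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
Put $l_j=\max\{x_{j+1}(h),x_j(f)\}$ and $u_j=\min\{x_j(h),x_{j-1}(f)\}$. The condition $f\prec g\prec h$ means that $l_j\le x_j(g)\le u_j$ for all $j$. The maximum in (\ref{eq:oct}) equals $f(j-1)+h(j)+l_j$ at the index $j$, and $f(j-1)+h(j)-u_j$ at the index $j-1$. Hence
\begin{equation}
\label{eq:BK}
x_j(g)+x_j(g')=l_j+u_j+\ep(j)-\ep(j-1).
\end{equation}

Suppose that $m=2k+1$. Then $\ep=0$, so $f\prec g'\prec h$. Taking $j=k$ in (\ref{eq:oct}) gives
$$
c(g)+c(g')=c(f)+c(h)-\min\{x_k(f),x_{k+1}(h)\}.
$$
The slopes in the minimum are nonnegative, and one of them vanishes if $f$ or $h$ is flat. Since $c(f)\equiv c(h)\equiv0$, this proves (1). It follows that (P2) is preserved. The type is preserved too: the center of $g$ can affect it only when $h$ is the top row and is flat.

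Suppose that $m=2k$. Then $f$ and $h$ are not flat, and $c(g)+c(g')=c(f)+c(h)+\ep(k)$ is divisible by $q$. So (P1) is preserved. We have $l_k=0$, and the conditions on $x_k(g)$, including (P2), say precisely that $\ep(k)\le x_k(g)\le u_k$. By (\ref{eq:BK}) the same holds for $x_k(g')$, and $l_j\le x_j(g')\le u_j$ for $j<k$. The indices $j>k$ follow by symmetry. The type is unchanged.
\end{demo}

\subsection{Arrays}

An \emph{interval} is a pair $I=(a,b)$ with $0\le a\le b\le N$. Its level is $b-a$. It is \emph{covered} by $(a-1,b)$ and $(a,b+1)$, when these are intervals. A \emph{flag} is a sequence of intervals of levels $0,1,\dots,N$, each covered by the next.

For $1\le a\le b\le N-1$ we put $(a,b)^+=(a-1,b+1)$. The intervals $(a,b)$, $(a-1,b)$, $(a,b+1)$, $(a,b)^+$ form a \emph{square}, with \emph{middle vertices} $(a-1,b)$ and $(a,b+1)$.

\begin{definition}
An \emph{array} of weight $\lambda$ assigns to each interval $I$ a row $h_I$ of the same level, so that
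\begin{enumerate}
\item[(i)] $h_{(a,b)}(0)=L_a+L_b$;
\item[(ii)] in every square, (\ref{eq:oct}) holds with $f=h_{(a,b)}$, $g=h_{(a-1,b)}$, $g'=h_{(a,b+1)}$ and $h=h_{(a,b)^+}$;
\item[(iii)] the rows along every flag form a pattern.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:growth}
For any flag, restriction is a bijection from the arrays of weight $\lambda$ onto the patterns that satisfy (i) along this flag. All the patterns in an array have the same type.
\end{lemma}

\begin{demo}{Proof}
Take a pattern along the flag. The rows of level $0$ are prescribed by (i). Order the intervals of each level from left to right by $a+b$. If $(a,b)$ has positive level and lies to the right of the flag, then $(a-1,b-1)$, $(a,b-1)$ and $(a-1,b)$ lie on the flag or to its right. So (ii) determines $h_{(a,b)}$ by induction on $a+b$. The left side is filled in the same way, and each square is used exactly once.

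Thus there is a unique extension satisfying (ii). It satisfies (i), by the case $j=0$ of (\ref{eq:oct}). Any two flags are connected by changing one interval at a time. A change at level $0$ replaces one even number by another, and a change at a positive level is covered by Lemma~\ref{lem:toggle}. This proves (iii) and the last assertion.
\end{demo}

Next we follow the rhombus inequalities through an array. For $q=1$ this is a symmetric case of results in \cite{HK} and \cite{Sp}. For an interval $I$ of level $m$ such that $I^+$ is defined, put
$$
D_I(j)=h_I(j-1)-h_{I^+}(j)\qquad(1\le j\le m+1).
$$
If $I'$ covers $I$ and both $I^+$ and $I'^+$ are defined, we consider the condition
\begin{equation}
\label{eq:zigzag}
D_I(j)\le D_{I'}(j),\qquad D_I(j)\le D_{I'}(j+1)\qquad(1\le j\le m+1).
\end{equation}

\begin{lemma}
\label{lem:rhombus}
Fix an array and an index $1\le i\le N-1$. The following conditions, for all the indicated values of $a$ and $b$, are equivalent to one another.
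\begin{enumerate}
\item[(R$_a$)] The rows at $(a,i-1),(a,i),(a,i+1)$ satisfy the rhombus inequalities \ $(0\le a<i)$.
\item[(L$_b$)] The rows at $(i+1,b),(i,b),(i-1,b)$ satisfy the rhombus inequalities \ $(i<b\le N)$.
\item[(R$'_a$)] Condition (\ref{eq:zigzag}) holds for $I=(a,i-1)$, $I'=(a,i)$ \ $(1\le a<i)$.
\item[(L$'_b$)] Condition (\ref{eq:zigzag}) holds for $I=(i+1,b)$, $I'=(i,b)$ \ $(i<b<N)$.
\item[(W)] $D_{(i,i)}(1)\ge0$.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
Let $I=(a,i-1)$ and $I'=(a,i)$ with $1\le a<i$, and let $m=i-a$. Use (\ref{eq:oct}) in the square with middle vertices $I^+$ and $(a,i+1)$ to eliminate $h_{(a,i+1)}$. For the triple in (R$_a$) we get
\begin{equation}
\label{eq:R1}
R_j=\min\{D_{I'}(j),D_{I'}(j+1)\}-D_I(j)-\ep\qquad(1\le j\le m).
\end{equation}
Use (\ref{eq:oct}) in the square with middle vertices $(a-1,i-1)$ and $I'$ to eliminate $h_{(a-1,i-1)}$. For the triple in (R$_{a-1}$) we get
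\begin{equation}
\label{eq:R2}
R_j=D_{I'}(j)-\max\{D_I(j-1),D_I(j)\}-\ep'\qquad(1\le j\le m+1).
\end{equation}
Here $\ep,\ep'\in\{0,1\}$ are the rounding terms. They vanish unless $q=2$ and, respectively, $m=2j-1$ or $m=2j-2$. In both exceptional cases the expression from which the rounding term is subtracted equals
$$
c(h_{I'})-c(h_{I'^+})-c(h_I)+c(h_{I^+}).
$$
In the first case $\ep\equiv c(h_{I'})+c(h_{I'^+})$, and the other two centers are even by (P1). In the second case $\ep'\equiv c(h_I)+c(h_{I^+})$, and again the other two are even. So the subtraction rounds an integer down to an even integer, and this does not affect whether it is nonnegative.

Now (\ref{eq:R1}) and (\ref{eq:R2}) show that (R$_a$), (R$'_a$) and (R$_{a-1}$) are equivalent. The same computation, with the two ends of the intervals interchanged, shows that (L$_b$), (L$'_b$) and (L$_{b+1}$) are equivalent. Finally, by (i), each of (R$_{i-1}$), (L$_{i+1}$) and (W) is the single inequality $2L_i\ge h_{(i-1,i+1)}(1)$.
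\end{demo}

We call an array \emph{good} if these conditions hold for every $i$. By Lemma~\ref{lem:growth} for the flag $(0,0),(0,1),\dots,(0,N)$ and by (R$_0$), the number of good arrays of weight $\lambda$ and type $W$ is $B_q(\lambda,W)$.

\begin{prop}
\label{prop:dual}
The formula
\begin{equation}
\label{eq:reflect}
h^*_{(a,b)}=h_{(N-b,N-a)}-2|\lambda|
\end{equation}
defines a type-preserving bijection from the good arrays of weight $\lambda$ to those of weight $\lambda^*$. In particular $B_q(\lambda,W)=B_q(\lambda^*,W)$.
\end{prop}

\begin{demo}{Proof}
The partial sums of $\lambda^*$ are $L_{N-a}-|\lambda|$, so $h^*$ satisfies (i) for $\lambda^*$. The reflection maps squares to squares and flags to flags. It exchanges the conditions (R$_a$) for $i$ and (L$_{N-a}$) for $N-i$. Subtracting an even constant affects neither the other conditions nor the type.
\end{demo}

\section{The branching rule}

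In this section we identify the number of half-hives.

\begin{theorem}
\label{thm:rule}
For every dominant weight $\lambda$ of $\GL_N$ and every type $W$, we have
$$
m_q(V_\lambda,W)=B_q(\lambda,W).
$$
\end{theorem}

We extend $V_\lambda\mapsto B_q(\lambda,W)$ to a linear function $X\mapsto B_q(X,W)$ on $R(\GL_N)$. The proof consists of the following two lemmas.

\begin{lemma}
\label{lem:ideal}
The function $B_q(\,\cdot\,,W)$ vanishes on $\mathcal J$.
\end{lemma}

\begin{demo}{Proof}
Let $W$ be $\Delta_\mu$ or $V_{[\mu]}\otimes\det^\sigma$. Fix $\lambda$ and $r\ge0$, and put $G_r=H_r+H_{r-q}+H_{r-2q}+\cdots$. For a large integer $A$, let $\widetilde\lambda=(A,\lambda_1,\dots,\lambda_N,-A)$. Let $\widetilde W$ be the type in size $N+2$ given by the partition $(2A-r,\mu_1,\dots,\mu_n)$ and, if $q=2$, the same $\sigma$. We claim that
\begin{equation}
\label{eq:big}
B_q(\widetilde\lambda,\widetilde W)=B_q(V_\lambda G_r^*,W).
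\end{equation}

Given a half-hive $(h_0,\dots,h_{N+2})$ counted on the left, put $y_m=x_1(h_m)$ and
$$
h'_m(j)=h_{m+2}(j+1)-h_2(1)\qquad(0\le j\le m\le N).
$$
The increments of $h'_m(0)$ are
$$
\eta_m=h'_m(0)-h'_{m-1}(0)=\widetilde\lambda_{m+2}+y_{m+2}-y_{m+1}\qquad(1\le m\le N).
$$
Put $s=A-\lambda_1-y_2$. Since $y_{N+2}=2A-r$, summation gives $|\lambda|-|\eta|=r-s$. Also $c(h_2)=2A-s$ and $c(h'_m)=c(h_{m+2})-c(h_2)$.

The conditions on $h$ are now the following. First, $h'$ is a half-hive of weight $\eta$ and type $W$. Second, there are the conditions involving the outermost entries or the row $h_2$:
\begin{enumerate}
\item[(a)] $y_{m+2}\ge y_{m+1}$, that is, $\eta_m\ge\widetilde\lambda_{m+2}$, for $1\le m\le N$.
\item[(b)] $R_1(h_m,h_{m+1},h_{m+2})\ge0$, that is, $\eta_m\le\lambda_m$, for $1\le m\le N$.
\item[(c)] $R_1(h_0,h_1,h_2)\ge0$ and (P1) for $h_2$, that is, $s\ge0$ and $s\equiv0\pmod q$.
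\item[(d)] $y_2\ge0$, (P2) for $h_2$, and $y_{m+1}\ge x_1(h'_m)$ for $1\le m\le N$.
\end{enumerate}
By (b) and (c) we have $0\le s\le r$, so $y_2\ge A-\lambda_1-r$. By (a) the $y_m$ increase, while $x_1(h'_m)\le\mu_1$. Hence (d) is automatic for large $A$. So is the inequality $\eta_N\ge-A$ in (a), because $\eta_N\geq\lambda_N-r$. Conversely $h'$ determines $h$, since $y_{N+2}$ and $\eta$ determine all the $y_m$.

Therefore the left side of (\ref{eq:big}) is the sum of $B_q(\eta,W)$ over all $\eta$ with
$$
\lambda_1\ge\eta_1\ge\dots\ge\lambda_N\ge\eta_N,\qquad|\lambda|-|\eta|\in\{r,r-q,r-2q,\dots\}.
$$
By (\ref{eq:Pieri}), this proves the claim.

The dual of $\widetilde\lambda$ is $(A,\lambda^*,-A)$. Applying Proposition~\ref{prop:dual} first in size $N+2$ and then in size $N$, we obtain
$$
B_q(V_\lambda G_r^*,W)=B_q(V_{\lambda^*}G_r^*,W)=B_q(V_\lambda G_r,W).
$$
Since $H_r=G_r-G_{r-q}$, the function vanishes on every $V_\lambda(H_r-H_r^*)$.
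\end{demo}

\begin{lemma}
\label{lem:stable}
Theorem~\ref{thm:rule} holds when $\lambda$ is a partition of length $\le n$.
\end{lemma}

\begin{demo}{Proof}
By Proposition~\ref{prop:dual} we may count half-hives of weight $\lambda^*$. Put $t=N-n$, so that $t\ge n$ and the first $t$ entries of $\lambda^*$ vanish. The inequalities $R_1\ge0$ give $x_1(h_t)\le\dots\le x_1(h_1)=0$. So $h_0,\dots,h_t$ are identically zero.

The shape $\mu^{(k)}$ of $h_{t+k}$ then has length $\le k$. Since $t+k\ge2k$, the interlacing conditions say exactly that $\mu^{(1)},\dots,\mu^{(n)}=\mu$ is the Gelfand--Tsetlin pattern of a semistandard tableau $T$ of shape $\mu$ with entries $\le n$. For $0\le k<n$, $m=t+k$ and $j\le(m+1)/2$, the number $R_j(h_{m-1},h_m,h_{m+1})$ equals
$$
\lambda_{n-k}-\lambda_{n-k+1}+\#\{\text{$k$'s in rows $<j$ of $T$}\}-\#\{\text{$(k+1)$'s in rows $\le j$ of $T$}\}.
$$
This expression is constant for $j\ge k+1$, and $k+1\le(m+1)/2$. So we may let $j$ be arbitrary.

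Define $\kappa\in\Int^n$ by $\kappa_{n+1-k}=\lambda_{n+1-k}-\operatorname{wt}_k(T)$. The inequalities with $k\ge1$ are those of Proposition~\ref{prop:LR} for $\eta=(-\lambda_n,\dots,-\lambda_1)$. The number of tableaux that satisfy them and have a given $\kappa$ is thus the multiplicity of $V_\kappa^*$ in the $\GL_n$-module $V_\lambda^*\otimes V_\mu$. The inequality with $k=0$ says that $\kappa_n\ge0$. So $\kappa$ is a partition, and the multiplicity is $\LR^\lambda_{\kappa,\mu}$.

It remains to impose (P1) and (P2). Every row of even level $m$ with $2\le m<N$ is flat, because $k<(t+k)/2$ for $k<n$. Also $c(h_1)=0$. Hence (P1) and (P2) hold if and only if all the centers are divisible by $q$, and then $\sigma=0$ if $q=2$. Since
$$
c(h_{t+k})=-(\kappa_n+\dots+\kappa_{n-k+1}),
$$
this means that all parts of $\kappa$ are divisible by $q$. Now apply Proposition~\ref{prop:Littlewood}.
\end{demo}

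\begin{demo}{Proof of Theorem~\ref{thm:rule}}
Adding the constant $m$ to each row $h_m$ is a bijection from the half-hives of weight $\lambda$ and type $W$ to those of weight $\lambda+\one$ and type $W\otimes\det$. So $B_q$ satisfies (\ref{eq:twist}). By Lemmas~\ref{lem:ideal} and~\ref{lem:stable}, the functions $B_q(\,\cdot\,,W)$ and $m_q(\,\cdot\,,W)$ agree on the spanning set of Lemma~\ref{lem:span}.
\end{demo}

\section{Applications to containments between restrictions}

All the containments in Theorem~\ref{thm:main} come from one inequality.

\begin{theorem}
\label{thm:main2}
Let $\lambda$ be a dominant weight of $\GL_N$ and $\varphi$ a $q$-admissible map. Then $\nu=\lambda^*+\varphi(\delta(\lambda))$ is dominant, and
$$
m_q(V_\lambda,W)\le m_q(V_\nu,W)\qquad\text{for every type $W$.}
$$
\end{theorem}

\begin{demo}{Proof}
Write $\delta=\delta(\lambda)$. The difference $\nu_i-\nu_{i+1}$ lies between $\lambda^*_i-\lambda^*_{i+1}$ and $\lambda_i-\lambda_{i+1}$, so $\nu$ is dominant. Since $\delta_i=\delta_{N+1-i}$, we have $\nu^*=\lambda-\varphi(\delta)$. If $N$ is odd, the middle entry of $\delta$ is even. So in all cases $|\varphi(\delta)|$ is divisible by $q$. Hence $\lambda,\lambda^*,\nu,\nu^*$ belong to the set
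$$
\mathcal L=\{\xi\text{ dominant}:\ \xi+\xi^*=\lambda+\lambda^*,\ |\xi|\equiv|\lambda|\!\!\pmod q\}.
$$

\smallskip\noindent
\emph{Step 1: the zigzag flag.}
Consider the flag $Z_0,\dots,Z_N$ with
$$
Z_{N-2k}=(k,N-k),\qquad Z_{N-2k-1}=(k+1,N-k).
$$
Then $Z_m^+=Z_{m+2}$. For $k\ge1$ and $m\ge1$, the pair $(Z_{m-1},Z_m)$ occurs in (L$'_b$) with $i=k$ if $m=N-2k$, and in (R$'_a$) with $i=N-k$ if $m=N-2k-1$. The interval $Z_0$ occurs in (W) with $i=\lceil N/2\rceil$. Every $i$ is met once. By Lemma~\ref{lem:rhombus}, an array is good if and only if
\begin{equation}
\label{eq:skep}
D_{Z_0}(1)\ge0,\quad\text{and (\ref{eq:zigzag}) holds for $(Z_{m-1},Z_m)$, $1\le m\le N-2$.}
\end{equation}

For an array $h$ of weight $\xi\in\mathcal L$, put $z_m=h_{Z_m}-|\xi|$. Its boundary conditions along this flag are
\begin{equation}
\label{eq:boundary}
z_{N-2k}(0)=\sum_{i\le k}(\lambda_i+\lambda_i^*),\qquad z_{N-2k-1}(0)=z_{N-2k}(0)+\xi_{k+1}.
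\end{equation}
The \emph{frame} of $h$ consists of the rows $z_m$ with $m\equiv N\pmod2$. If $N$ is even, we also include in it the residue of $c(z_m)$ modulo $q$ for each odd $m$ such that $z_{m-1}$ or $z_{m+1}$ is flat. The frame determines the type.

Let $F_\gamma(\xi)$ be the number of good arrays of weight $\xi$ with frame $\gamma$. By Theorem~\ref{thm:rule}, it suffices to prove that $F_\gamma(\lambda)\le F_\gamma(\nu)$ for every $\gamma$ with $F_\gamma(\lambda)>0$.

\smallskip\noindent
\emph{Step 2: symmetry.}
The reflection (\ref{eq:reflect}) fixes the intervals $(k,N-k)$, and $h^*_I-|\xi^*|=h_I-|\xi|$ for each of them. If $N$ is even, it exchanges the two middle vertices of each square lying between two such intervals. By Lemma~\ref{lem:toggle}~(1), the recorded residues are unchanged. So the reflection preserves frames, and
\begin{equation}
\label{eq:sym}
F_\gamma(\xi)=F_\gamma(\xi^*)\qquad(\xi\in\mathcal L).
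\end{equation}

\smallskip\noindent
\emph{Step 3: convexity.}
Fix $\gamma$. We regard the entries $z_m(j)$ with $m\not\equiv N\pmod2$ and $0\le j\le m/2$ as variables, including the boundary entries $z_m(0)$.

Each interlacing inequality compares a slope of a variable row with a slope of a fixed row. Each inequality in (\ref{eq:skep}) that involves variables bounds one number $z_m(j-1)-z_{m+2}(j)$ by a constant. So all of them are bounds on a difference of two variables. The remaining conditions are as follows.
\begin{enumerate}
\item[(a)]
If $N$ is even, then (P1) concerns only the fixed rows. The recorded residues are congruences on single variables, and they imply (P2), because $\gamma$ is the frame of some array.
\item[(b)]
If $N$ is odd, then (P1) consists of the congruences $c(z_m)\equiv|\lambda|\pmod q$ for even $m$. Condition (P2) says that $x_{m/2}(z_m)\ge1$ for those even $m\geq2$ with $c(z_{m-1})\not\equiv c(z_{m+1})\pmod q$. This set of $m$ depends only on $\gamma$.
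\end{enumerate}
Thus the conditions define a set $U$ as in Lemma~\ref{lem:AD}, which does not depend on $\xi$. Let $\Omega_0$ index the boundary variables. The function $f$ is finite, because all slopes are bounded in terms of $z_N$. By Lemma~\ref{lem:growth} and (\ref{eq:boundary}),
$$
F_\gamma(\xi)=f(a(\xi)),\qquad a(\xi)=\big(z_{N-2k}(0)+\xi_{k+1}\big)_{0\le k<\lceil N/2\rceil}.
$$
Put $d=a(\lambda)-a(\lambda^*)=(\delta_1,\dots,\delta_{\lceil N/2\rceil})$. Then $a(\nu)=a(\lambda^*)+\varphi(d)$ and $a(\nu^*)=a(\lambda)-\varphi(d)$. Lemma~\ref{lem:AD} and (\ref{eq:sym}) give
$$
F_\gamma(\lambda)^2=F_\gamma(\lambda)F_\gamma(\lambda^*)\le F_\gamma(\nu)F_\gamma(\nu^*)=F_\gamma(\nu)^2,
$$
as required.
\end{demo}

The necessity of the parity condition holds in greater generality.

\begin{prop}
\label{prop:necessary}
Let $\lambda,\nu$ be dominant weights with $\lambda+\lambda^*=\nu+\nu^*$. If $V_\lambda\subset V_\nu$ as $\Orth_N$-modules, then (\ref{eq:parity}) holds.
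\end{prop}

\begin{demo}{Proof}
Formula (\ref{eq:Okada}) is proved in \cite{O} for partitions. It holds for all dominant weights, since $\det^2$ is trivial on $\Orth_N$. Hence $\lambda$ and $\nu$ have the same number of odd entries.

Realize $\Orth_N$ by an antidiagonal form, so that it contains the matrices $\operatorname{diag}(t,1,\dots,1,t^{-1})$. The highest power of $t$ by which they act on $V_\lambda$ or on $V_\nu$ is $\lambda_1-\lambda_N=\nu_1-\nu_N$. The corresponding eigenspaces are the $\GL_{N-2}$-modules $V_{(\lambda_2,\dots,\lambda_{N-1})}$ and $V_{(\nu_2,\dots,\nu_{N-1})}$. So the first is contained in the second as an $\Orth_{N-2}$-module.

Repeating this, we see that $(\lambda_i,\dots,\lambda_{N+1-i})$ and $(\nu_i,\dots,\nu_{N+1-i})$ have the same number of odd entries for every $i\le\lceil N/2\rceil$. Hence so do the pairs $(\lambda_i,\lambda_{N+1-i})$ and $(\nu_i,\nu_{N+1-i})$. If $\delta_i(\lambda)$ is even, the two entries of the first pair have the same parity, and (\ref{eq:parity}) follows.
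\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:main}}
For (3), apply Theorem~\ref{thm:main2} to the $2$-admissible map $\varphi(x)=\max\{x,0\}$.

For the other parts, let $\mathcal D$ be the set of entries of $\delta(\lambda)$. Define $\varphi$ on $\mathcal D$ by
$$
\varphi(\delta_i(\lambda))=\nu_i-\lambda_i^*=\tfrac12\big(\delta_i(\lambda)+\delta_i(\nu)\big),
$$
and put $\chi(x)=x-\varphi(x)$. By (\ref{eq:contraction}), the map $\varphi$ is well defined, and both $\varphi$ and $\chi$ are weakly increasing on $\mathcal D$. So $\varphi$ extends to a $1$-admissible map, and Theorem~\ref{thm:main2} gives (2).

In (1), the ``only if'' part is Proposition~\ref{prop:necessary}. Assume (\ref{eq:parity}). Then $\varphi$ and $\chi$ are even at the even elements of $\mathcal D$. By the strictness assumption, each of them takes distinct values at distinct odd elements of $\mathcal D$. We must extend $\varphi$ to a $2$-admissible map.

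For an integer $x$, let $x^\downarrow$ and $x^\uparrow$ be the results of rounding $x$ down and up to an even integer. For $x\in\mathcal D$ we prescribe
$$
\varphi(x^\downarrow)=\varphi(x)^\downarrow,\qquad\varphi(x^\uparrow)=\varphi(x)^\uparrow.
$$
If $x$ is odd, exactly one of $\varphi(x)$ and $\chi(x)$ is odd. So the same formulas hold for $\chi$, and $\varphi$ has constant slope $0$ or $1$ on $[x^\downarrow,x^\uparrow]$.

Let $x<y$ be consecutive elements of $\mathcal D$. The inequality $\varphi(x)^\uparrow\le\varphi(y)^\downarrow$ could fail only if $\varphi(x)=\varphi(y)$ were odd. Then $x$ and $y$ would both be odd, contrary to strictness. In the same way $\chi(x)^\uparrow\le\chi(y)^\downarrow$. Hence $\varphi(y)^\downarrow-\varphi(x)^\uparrow$ is an even number between $0$ and $y^\downarrow-x^\uparrow$. The prescriptions are therefore consistent, and we can fill $[x^\uparrow,y^\downarrow]$ with segments of length $2$ and slope $0$ or $1$. Extending by constants at both ends gives a $2$-admissible map, and Theorem~\ref{thm:main2} completes the proof.
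\end{demo}

For a dominant weight $\lambda$, let $\lambda^\natural$ be the vector with $\lambda^\natural+(\lambda^\natural)^*=\lambda+\lambda^*$ such that $\delta_i(\lambda^\natural)\in\{0,1,2\}$ is the distance from $\delta_i(\lambda)$ to $4\Int$.

\begin{corollary}
\label{cor:max}
\begin{enumerate}
\item[(1)]
Suppose that $\nu=(\lambda+\lambda^*)/2$ is integral. Then $V_\lambda\otimes\Delta\subset V_\nu\otimes\Delta$. We have $V_\lambda\subset V_\nu$ as $\Orth_N$-modules if and only if $\lambda\equiv\nu\pmod2$.
\item[(2)]
Among the dominant weights with a given value of $\lambda+\lambda^*$, those with all entries of $\delta(\lambda)$ in $\{0,1,2\}$ give pairwise incomparable $\Orth_N$-modules. Every $V_\lambda$ is contained in exactly one of these modules, namely $V_{\lambda^\natural}$.
\end{enumerate}
\end{corollary}

\begin{demo}{Proof}
In (1), all entries of $\delta(\lambda)$ are even and $\delta(\nu)=0$, so Theorem~\ref{thm:main} applies. For (2), the map $\varphi(x)=\frac12(x+\operatorname{dist}(x,4\Int))$ is $2$-admissible, and $\lambda^*+\varphi(\delta(\lambda))=\lambda^\natural$. So $\lambda^\natural$ is dominant and $V_\lambda\subset V_{\lambda^\natural}$. If $V_\lambda\subset V_\nu$ with $\lambda+\lambda^*=\nu+\nu^*$, then $\lambda^\natural=\nu^\natural$ by Proposition~\ref{prop:necessary}. This gives both uniqueness and incomparability.
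\end{demo}

\begin{remark}
\label{rem:strict}
Let $N=4$, $\lambda=(3,1,0,0)$ and $\nu=\lambda+\one$. Then $\nu$ is a contraction of $\lambda$, and (\ref{eq:parity}) is empty because $\delta(\lambda)=(3,1,1,3)$. By Proposition~\ref{prop:Littlewood}, $V_\lambda\cong V_{[3,1]}\oplus V_{[2]}\oplus V_{[1,1]}$. So $V_{[2]}$ occurs in $V_\lambda$ but not in $V_\nu=V_\lambda\otimes\det$. Thus some assumption on the odd entries is needed in Theorem~\ref{thm:main}~(1).
\end{remark}

\begin{remark}
\label{rem:Speyer}
Let $\alpha,\beta,\alpha',\beta'$ be as in Theorem~\ref{thm:Speyer}, and let $N=2n$. For large $C$ put
$$
\lambda=(\alpha+C\one,\ \beta^*-C\one),\qquad\nu=(\alpha'+C\one,\ \beta'^*-C\one).
$$
Then $\nu$ is a contraction of $\lambda$. Consider the identity matrix of the Levi subalgebra $\mathfrak{gl}_n\subset\mathfrak{so}_{2n}$. It has the same top eigenvalue on $V_\lambda\otimes\Delta$ and on $V_\nu\otimes\Delta$. The eigenspaces are $V_\alpha\otimes V_\beta$ and $V_{\alpha'}\otimes V_{\beta'}$, twisted by the same character. So Theorem~\ref{thm:main}~(2) implies Theorem~\ref{thm:Speyer}.
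\end{remark}

Our method is specific to $\GL_N$. We do not know whether similar containments hold, up to parity, for the symmetric pair $(E_6,C_4)$, or for $(\mathbf{SO}_{a+b},\mathbf{SO}_a\times\mathbf{SO}_b)$ with general odd $a$ and $b$.

\end{document}
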